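\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\cross}{c}
\DeclareMathOperator{\wt}{wt}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tri}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Meridian weight and a short proof of the\\ crosscap number formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jaco, Rubinstein, Spreer and Tillmann showed that the crosscap number of a knot can be read off from the $Q$--fundamental spanning surfaces in a $0$--efficient suitable triangulation of its exterior. We give a short proof of this theorem. Their calculation in the Farey tessellation is replaced by a count of points on one edge, and their analysis of Haken sums with a torus is reduced to a parity argument in a graph. The proof does not need their hypothesis that the exterior contains no non-separating torus.
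\end{abstract}

\noindent\textbf{AMS Classification} 57K31, 57K10\\
\textbf{Keywords} knot, crosscap number, normal surface, efficient triangulation, quadrilateral coordinates

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of Jaco, Rubinstein, Spreer and Tillmann~\cite{JRST}, which computes the crosscap number of a knot from finitely many normal surfaces. The invariant goes back to Clark~\cite{Clark}. It was determined for torus knots by Teragaito~\cite{Teragaito} and for alternating knots by Adams and Kindred~\cite{AK}. For an arbitrary knot in the 3--sphere, Burton and Ozlen~\cite{BO} used normal surfaces to narrow it down to two consecutive values, and this ambiguity was removed in~\cite{JRST}. We are not aware of any other proof of the latter result.

As in~\cite{JRST}, the ambient 3--manifolds are orientable and triangulations may be singular. Let $M$ be the exterior of a knot $K$ in a closed 3--manifold. The knot is \textbf{non-trivial} if $\partial M$ is incompressible. A \textbf{spanning surface} is a connected, properly embedded surface in $M$ whose boundary is one curve having algebraic intersection number $\pm1$ with the meridian. The \textbf{crosscap number} $\cross(K)$ of a non-trivial knot is the least value of $1-\chi(F)$ over all non-orientable spanning surfaces $F$.

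A triangulation of $M$ is \textbf{suitable} if it has just one vertex on $\partial M$ and some boundary edge $\m$ is a meridian. It is \textbf{efficient} if it contains no normal 2--sphere, and \textbf{$\mathbf{0}$--efficient} if its only properly embedded normal discs are vertex links. A non-empty normal surface is \textbf{fundamental} if its standard coordinate vector is not a sum of two non-zero, non-negative integer solutions of the matching equations. A connected normal surface is \textbf{$\mathbf{Q}$--fundamental} if its vector of quadrilateral coordinates is non-zero and has the same property for the $Q$--matching equations. We set $\min\emptyset=\infty$.

\medskip
\textbf{Crosscap number.} On the way to the main theorem we recover its counterpart in standard coordinates, \cite[Theorem 1]{JRST}.

\begin{theorem}\label{thm:standard}
Let $K$ be a non-trivial knot in a closed orientable 3--manifold $N$, with $[K]=0$ in $H_1(N;\mathbb{Z}_2)$, whose exterior $M$ contains no embedded Klein bottle. For every efficient suitable triangulation of $M$ we have $\cross(K)=\min(A,B)$, where
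\begin{itemize}
\item $A$ is the minimum of $1-\chi(F)$ over the non-orientable fundamental spanning surfaces $F$;
\item $B$ is the minimum of $2-\chi(F)$ over the orientable fundamental spanning surfaces $F$.
\end{itemize}
\end{theorem}

\textbf{Quadrilateral space.} The main theorem, \cite[Theorem 6]{JRST}, says that quadrilateral coordinates suffice.

\begin{theorem}\label{thm:main}
Let $K$ be a non-trivial knot in a closed orientable 3--manifold $N$, with $[K]=0$ in $H_1(N;\mathbb{Z}_2)$, whose exterior $M$ contains no embedded Klein bottle. For every $0$--efficient suitable triangulation of $M$ we have $\cross(K)=\min(A',B')$, where
\begin{itemize}
\item $A'$ is the minimum of $1-\chi(F)$ over the non-orientable $Q$--fundamental spanning surfaces $F$;
\item $B'$ is the minimum of $2-\chi(F)$ over the orientable $Q$--fundamental spanning surfaces $F$.
\end{itemize}
\end{theorem}

In~\cite{JRST}, both theorems carry two more hypotheses. One is that $M$ is irreducible, which already follows from the existence of an efficient triangulation. The other is that $M$ contains no non-separating torus, and this turns out to be unnecessary.

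\medskip
\textbf{Comparison with earlier work.} Following~\cite{BO,JRST}, we take a least weight spanning surface $S$ of maximal Euler characteristic, non-orientable if possible, and show that it does not decompose. There are two obstacles.

The first is a decomposition $S=R+T$ in which $T$ is a torus. In \cite[Lemma 19]{JRST}, disc patches are eliminated by the method of Jaco and Oertel~\cite{JO}. It is then shown that an orientation reversing loop on $S$ passes each curve of $R\cap T$ exactly once, so that the number of these curves is even. The contradiction comes from a study of the annuli on one side of the separating torus $T$. We keep the middle step, recast in terms of cycles in a graph, and observe that it almost finishes the proof: reversing \emph{all} of these exchanges at once gives another non-orientable surface. Disc patches need not be eliminated, because we never alter an exchange next to one.

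The second obstacle is that a decomposition in quadrilateral space only gives $S+kD=G+H$, where $D$ is the vertex link. In \cite[Section 5]{JRST}, the Euler characteristic gained from $kD$ is weighed against the number of saddles needed to return to a spanning slope. That number is found by a case analysis in the Farey tessellation, building on the theory of the slope norm. We make the same comparison, but attach the saddles along the edge $\m$. Their number is then visible from the weight on $\m$, and no slope has to be computed.

We use no result of~\cite{JRST}. What we quote is standard: normalisation, the Haken sum, the basic properties of $0$--efficient triangulations, and Tollefson's coordinates. Each is stated where it is needed.

\section{Spanning surfaces and normal surfaces}

From now on, $K$ and $M$ are as in the theorems, and $\tri$ is a suitable triangulation of $M$ with meridian edge $\m$. Spanning surfaces exist because $[K]=0$ modulo $2$, and none is a disc. Let $x\le 0$ be their largest Euler characteristic, and call a spanning surface \textbf{maximal} if it attains $x$.

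\subsection{Bands along the meridian}

\begin{lemma}\label{lem:bands}
Let $F$ be a properly embedded surface in $M$ with no component of positive Euler characteristic. If some meridian meets $\partial F$ transversely in exactly $2j+1$ points, then $\chi(F)\le x+j$.
\end{lemma}

\begin{proof}
Call the meridian $\mu$. Join $2j$ of the points in consecutive pairs by disjoint arcs of $\mu$. Attach to $F$ a thin band in $\partial M$ along each arc, and push the interior of the resulting surface into the interior of $M$. The new surface has Euler characteristic $\chi(F)-j$, meets $\mu$ once, and still has no component of positive Euler characteristic. Its component $F_0$ meeting $\mu$ therefore satisfies $\chi(F_0)\ge\chi(F)-j$.

One curve $\lambda$ of $\partial F_0$ crosses $\mu$ once, and any others lie in the open disc $\partial M\setminus(\lambda\cup\mu)$. Capping these off with discs, innermost first, gives a spanning surface. Hence $\chi(F_0)\le x$.
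\end{proof}

In particular, every connected surface that meets $\m$ once has Euler characteristic at most $x$, since it cannot be a disc.

\subsection{Normalisation}

The \textbf{weight} $\wt(F)$ of a surface transverse to $\tri$ is the number of points in which it meets the edges. A \textbf{return} of $F$ is an arc of intersection with a face that has both ends on the same side of that face. Here a face is regarded as a triangle before any identifications.

The normalisation procedure \cite[\S3.3.3]{Matveev} turns a properly embedded surface transverse to $\tri$ into a normal surface in finitely many moves. Each move is an isotopy, a compression or boundary compression (possibly along an inessential curve or arc), or the deletion of a sphere or disc component. No move increases the number of points on any edge or changes its parity. A move that preserves the weight does not remove a return.

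The next lemma is a variant of an argument of Burton and Ozlen \cite[Section 4]{BO}.

\begin{lemma}\label{lem:normalise}
Let $F$ be a maximal spanning surface that is transverse to $\tri$ and meets $\m$ once. Then $F$ is incompressible, and it is homeomorphic to a normal spanning surface $F'$ that meets $\m$ once and has $\wt(F')\le\wt(F)$. If $F$ has a return, then $F'$ can be chosen with $\wt(F')<\wt(F)$.
\end{lemma}

\begin{proof}
Suppose a compression or boundary compression of $F$ yields a surface meeting $\m$ once, and let $F_1$ be the component that meets $\m$. A compression raises the total Euler characteristic by two. A boundary compression raises it by one and creates no closed component. In either case there is at most one other component. Since $\chi(F_1)\le x=\chi(F)$, the compression must split off a sphere and the boundary compression a disc. So $F$ is incompressible, and $F_1$ is homeomorphic to $F$.

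Now normalise $F$. Every surface in the process meets $\m$ once, and by induction its component meeting $\m$ is a spanning surface homeomorphic to $F$. Let $F'$ be this component at the end. A normal surface has no returns, so if $F$ has one then some move lowers the weight.
\end{proof}

\subsection{Haken sums}

Two normal surfaces $R$ and $T$ are \textbf{compatible} if together they use at most one quadrilateral type in each tetrahedron. We place them in general position, with straight arcs in the faces and with no circle of $R\cap T$ inside a tetrahedron. Along each component of $R\cap T$ there are two ways to cut and paste. Wherever the component passes through a face, the \textbf{regular exchange} reconnects the two crossing arcs as normal arcs, while the \textbf{irregular exchange} joins two ends lying on the same side. Regular exchanges along all components give the Haken sum $R+T$. Normal coordinates, Euler characteristic and the number of points on each edge are additive under this sum; see~\cite{JO,JS,Matveev}.

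The following fact is classical. We include a proof because we apply it to many irregular exchanges at once.

\begin{lemma}\label{lem:return}
Let $R$ and $T$ be compatible normal surfaces. Perform an exchange along every component of $R\cap T$, at least one of them irregular. The resulting surface has weight $\wt(R+T)$ and has a return.
\end{lemma}

\begin{proof}
Exchanges take place away from the edges, which gives the weight. Let $p$ be a point at which an irregularly exchanged component meets a face. The arcs $\alpha\subset R$ and $\beta\subset T$ through $p$ both end on some side $[u,v]$ of this face. Let $w$ be the number of points of $R\cup T$ on $[u,v]$, and let $L$ be the broken line $[u,p]\cup[p,v]$.

The irregular exchange at $p$ moves $\alpha\cup\beta$ off $L$. Any other arc of $R$ or $T$ meets $L$ at most once, since otherwise it would cross both $\alpha$ and $\beta$. If it does meet $L$, then it enters the triangle $upv$ and so ends on $[u,v]$. After a small perturbation of $L$ away from the other crossings, the new surface therefore meets $L$ in at most $w-2$ points. It meets $[u,v]$ in $w$ points, so one of its arcs has both ends on $[u,v]$.
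\end{proof}

The last of our preliminary lemmas is a special case of a result of Jaco and Sedgwick \cite[Proposition 3.7]{JS}. The sign count in its proof is due to Hatcher~\cite{Hatcher}.

\begin{lemma}\label{lem:signs}
Let $F$ and $H$ be compatible normal surfaces. If $F$ meets $\m$ once and $H$ misses $\m$, then $H$ is closed.
\end{lemma}

\begin{proof}
Each of the two boundary triangles has just one type of normal arc that misses $\m$. So $\partial H$ consists of $b\ge0$ parallel copies of a normal curve isotopic to $\m$. Place the copies so close together that $\partial F$ crosses all of them in the same way.

Orient $M$, and hence $\partial M$. Give a point of $\partial F\cap\partial H$ the sign $+1$ or $-1$ according as the regular exchange turns left or right from $\partial F$ onto $\partial H$. This does not depend on the direction of approach along $\partial F$. Each copy is crossed an odd number of times, so the signs sum to $b$ times an odd integer.

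On the other hand, these points are the ends of the arcs of $F\cap H$. Such an arc has a neighbourhood $D^2\times[0,1]$ in which the two surfaces and their regular exchange are products. The orientation of $\partial M$ induces opposite orientations on $D^2$ at the two ends, so the two ends have opposite signs. The signs therefore sum to zero, and $b=0$.
\end{proof}

\section{Crosscap number via standard coordinates}\label{sec:standard}

In this section $\tri$ is efficient and suitable. Then every closed normal surface has $\chi\le0$, since twice a normal projective plane would be a normal sphere.

Consider the non-orientable maximal spanning surfaces if there are any, and all maximal spanning surfaces otherwise. Each can be isotoped to meet $\m$ once. By Lemma~\ref{lem:normalise}, some of them are normal and meet $\m$ once. \emph{For the rest of the paper, $S$ is one of least weight amongst these.} Lemma~\ref{lem:normalise} also gives the following.

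\begin{itemize}
\item[$(*)$] Let $F$ be a maximal spanning surface that is transverse to $\tri$ and meets $\m$ once. Suppose that $\wt(F)<\wt(S)$, or that $\wt(F)=\wt(S)$ and $F$ has a return. Then $F$ is orientable and $S$ is non-orientable.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
Adding a small half-twisted band to an orientable spanning surface gives a non-orientable one and lowers the Euler characteristic by one. Hence $\cross(K)\le\min(A,B)$.

For the reverse inequality it is enough to show that $S$ is fundamental. Indeed, if $S$ is non-orientable, this gives $A\le 1-x=\cross(K)$. If $S$ is orientable, then every non-orientable spanning surface has $\chi\le x-1$, and we get $B\le 2-x\le\cross(K)$.

Suppose then that $S=G+H$ with $G$ and $H$ non-empty. As $S$ meets $\m$ once, one summand misses $\m$. This summand is compatible with $S$, so it is closed by Lemma~\ref{lem:signs}. This contradicts Lemma~\ref{lem:closed} below.
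\end{proof}

\begin{lemma}\label{lem:closed}
The surface $S$ is not a Haken sum $R+T$ with $T$ closed and non-empty.
\end{lemma}

\begin{proof}
Suppose it is. We cut $S$ into orientable pieces, show that every other choice of exchanges between the pieces gives an orientable surface, and then find a choice that does not.

\paragraph{The summands are orientable.}
Since $\partial R=\partial S$, one component $R_0$ of $R$ is a spanning surface meeting $\m$ once. All other components of $R$ and of $T$ are closed, and so have $\chi\le0$. As $\chi(R_0)\le x=\chi(R)+\chi(T)$, the surface $R_0$ is maximal and the closed components have $\chi=0$. They are tori, because $M$ contains no Klein bottle. Moreover $\wt(R_0)<\wt(S)$, so by $(*)$ the surface $R_0$ is orientable and $S$ is not. Fix orientations of $R$ and $T$.

Both surfaces are two-sided. Thus each curve $\gamma$ of $R\cap T$ has a solid torus neighbourhood $V_\gamma$ meeting $R\cup T$ in the product of a cross with a circle. The components of $R\cup T$ outside the interiors of the $V_\gamma$ are the \textbf{patches}. Either exchange along $\gamma$ inserts two \textbf{exchange annuli} in $V_\gamma$, each joining a patch of $R$ to a patch of $T$. The cores of the two regular exchange annuli are the \textbf{trace curves} of $\gamma$ on $S$.

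\paragraph{Cutting $S$ into pieces.}
The trace curves $\gamma'$ and $\gamma''$ of $\gamma$ cobound an annulus in $V_\gamma$ whose interior misses $S$. If $\gamma'$ bounds a disc $E\subset S$, then $\gamma''$ also bounds a disc in $S$ (compare \cite[Lemma 2.1]{JO}). This is clear if $\gamma''\subset E$. Otherwise the union of $E$ and the annulus can be pushed to a disc meeting $S$ only in its boundary $\gamma''$, and $S$ is incompressible.

Let $\gamma_1,\dots,\gamma_n$ be the curves of $R\cap T$ whose trace curves do not bound discs in $S$. Remove the interiors of their $2n$ exchange annuli from $S$, and call the remaining components \textbf{pieces}. Every piece has boundary and none is a disc, so every piece has $\chi\le0$.

Each of the other exchange annuli is a boundary collar of a disc in $S$. Such a disc contains no trace curve of any $\gamma_i$, so it lies in a piece. Any two of these discs are disjoint or nested. Removing the outermost ones from a piece leaves a connected surface containing no exchange annulus, that is, a single patch. So \emph{every piece is one patch with discs attached}, and this patch contains the boundary of the piece. We speak of an $R$--piece or a $T$--piece according to where this patch lies, and we extend the orientation of the patch over the piece. Each exchange annulus at each $\gamma_i$, regular or irregular, joins an $R$--piece to a $T$--piece.

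\paragraph{The $T$--pieces are annuli.}
The $R$--pieces and the $n$ annuli $R\cap V_{\gamma_i}$ form a properly embedded surface with boundary $\partial S$ and no component of positive Euler characteristic. By Lemma~\ref{lem:bands}, the Euler characteristics of the $R$--pieces sum to at most $x$. Those of all the pieces sum to exactly $x$. Hence every $T$--piece has $\chi=0$, and being orientable it is an annulus.

\paragraph{All other exchanges give orientable surfaces.}
For $I\subseteq\{1,\dots,n\}$, let $S_I$ be obtained from $S$ by changing to the irregular exchange at $\gamma_i$ for each $i\in I$. It is built from all the pieces and $2n$ annuli. So $\partial S_I=\partial S$ and $\chi(S_I)=x$, and every component of $S_I$ has $\chi\le0$. As before, the component $F$ with boundary is a maximal spanning surface, and any other component is a torus.

If $I\ne\emptyset$, then $S_I$ has weight $\wt(S)$ and has a return, by Lemma~\ref{lem:return}. Either the return lies on $F$, or another component has positive weight and $\wt(F)<\wt(S)$. In both cases $(*)$ applies. Hence \emph{$S_I$ is orientable whenever $I\ne\emptyset$.}

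\paragraph{A parity argument.}
Let $\Gamma_I$ be the bipartite graph whose vertices are the pieces and whose edges are the $2n$ annuli joining them in $S_I$. Label an edge $0\in\mathbb{Z}_2$ if the orientations of its two pieces extend across the annulus, and $1$ otherwise. A \textbf{cycle} is a set of edges with even degree at every vertex, and it is \textbf{odd} if its labels sum to $1$. The surface $S_I$ is non-orientable if and only if $\Gamma_I$ has an odd cycle. So $\Gamma_\emptyset$ has an odd cycle $z$, and no other $\Gamma_I$ has one.

One of the two exchanges at $\gamma_i$ is the oriented cut-and-paste of $R$ and $T$, and both its annuli have label $0$. Both annuli of the other exchange have label $1$. Thus the two edges at $\gamma_i$ have a common label $\varepsilon_i$ in $\Gamma_\emptyset$, and the common label $\varepsilon_i+1$ in $\Gamma_I$ when $i\in I$.

\smallskip
\textbf{Case 1:} For some $i$, the cycle $z$ contains neither or both of the edges at $\gamma_i$. In $\Gamma_{\{i\}}$, take correspondingly neither or both of the new edges at $\gamma_i$, together with the rest of $z$. This changes neither the degrees nor the sum of the labels. So $\Gamma_{\{i\}}$ has an odd cycle, a contradiction.

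\smallskip
\textbf{Case 2:} The cycle $z$ contains exactly one edge at every $\gamma_i$. Then $\sum\varepsilon_i=1$, and in particular $n>0$. Also $n$ is even, being the sum of the degrees of $z$ at the $T$--pieces. Let $I=\{1,\dots,n\}$. Replace each edge of $z$ by the edge of $\Gamma_I$ that is attached to the same boundary circle of the same $R$--piece, and call the resulting set $z^*$.

The degrees at the $R$--pieces are unchanged. At each $\gamma_i$ there are two boundary circles of $T$--pieces, and $z^*$ uses the one that $z$ does not. A $T$--piece has exactly two boundary circles, so if $z$ has degree $d$ there, then $z^*$ has degree $2-d$. Hence $z^*$ is a cycle. Its labels sum to
\[
\sum_{i=1}^n(\varepsilon_i+1)=1+n=1\in\mathbb{Z}_2 .
\]
So $\Gamma_I$ has an odd cycle, and this contradiction proves the lemma.
\end{proof}

\section{Quadrilateral space}

Now let $\tri$ be $0$--efficient and suitable. We quote two facts.

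First, Jaco and Rubinstein \cite[Proposition 5.15]{JR} show that a $0$--efficient triangulation of a compact orientable 3--manifold with non-empty boundary, other than a ball, has no normal 2--sphere, no interior vertex, and exactly one vertex in each boundary component. So Section~\ref{sec:standard} applies to $\tri$, and the link $D$ of the unique vertex is the only connected normal surface of positive Euler characteristic. It is a disc that meets $\m$ twice.

Second, Tollefson~\cite{Tollefson} shows that a non-negative integer solution of the $Q$--matching equations, with at most one quadrilateral type in each tetrahedron, is the quadrilateral vector of a unique normal surface without vertex linking components. Every other normal surface with that vector is obtained by adding vertex links. See also \cite[Sections 2 and 3]{Burton} for singular triangulations.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
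Exactly as in the proof of Theorem~\ref{thm:standard}, it is enough to show that $S$ is $Q$--fundamental. It is connected and is not $D$, so its quadrilateral vector is non-zero. Suppose this vector is a sum of two non-zero, non-negative integer solutions. These use only quadrilateral types of $S$. They are therefore realised by non-empty normal surfaces $G$ and $H$, compatible with $S$ and with each other and without vertex linking components, such that
\[
G+H=S+kD\qquad\text{for some }k\ge0 .
\]
No component of $G$ or $H$ has positive Euler characteristic.

The sum meets $\m$ in $2k+1$ points. So one summand, say $G$, meets $\m$ in $2j+1$ points, where $0\le j\le k$, and $H$ meets it in $2(k-j)$ points. By Lemma~\ref{lem:bands},
\begin{equation}\label{eq:count}
x+k\;=\;\chi(G)+\chi(H)\;\le\;\chi(G)\;\le\;x+j .
\end{equation}
Hence $j=k$. Thus $H$ misses $\m$, and it is closed by Lemma~\ref{lem:signs}.

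It follows that $\partial G$ consists of $\partial S$ and $k$ small circles around the vertex. Pushing $\m$ off these circles gives a meridian that meets $\partial G$ once, so Lemma~\ref{lem:bands} now yields $\chi(G)\le x$. Together with \eqref{eq:count}, this forces $k=0$. Then $S=G+H$ with $H$ closed and non-empty, contrary to Lemma~\ref{lem:closed}.
\end{proof}

\end{document}
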